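# Trimers of three bosons in a one-dimensional optical lattice: exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Bose-Hubbard model for three bosons on an infinite chain, for arbitrary interaction $U$, hopping $J$, and total momentum. The model is not integrable. However, the Bethe ansatz misses the Schrödinger equation only by an on-site three-atom term, whose strength depends on nothing but the energy and the total momentum. Treating this term exactly, we find closed-form trimer wave functions and a single scalar equation for the energies. We prove that there are always two or three isolated trimers. In particular, an excited trimer exists at arbitrarily weak coupling, with binding energy $\hbar U^6/432J^5$ in the band of lowest kinetic energy. Another trimer, whose energy is elementary, survives inside the three-atom continuum.

## I. INTRODUCTION

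Two atoms in an optical lattice can stay together even if they repel one another [1]. In one dimension this lattice dimer is understood completely [1–3]. Javanainen, Odong, and Sanders [2] reduce its spectrum to one scalar equation, give the stationary states of the infinite lattice in closed form, and find exactly one bound state at each total momentum. They name larger aggregates as a subject for future work. Our aim is to reach the same level of detail for three atoms.

The obstacle is that the Bethe ansatz fails when three bosons share a site [4]. The trimer has therefore been studied through the integral equation of Mattis [5]. Solving it numerically, Valiente, Petrosyan, and Saenz [6] found an on-site trimer and two weakly bound trimers at strong coupling, and reported a threshold coupling for each of the latter. It has been proved that at least one trimer exists for every coupling and momentum [7], and the finiteness of their number is treated in Ref. [8]. Recent work uses strong-coupling effective Hamiltonians, on the chain [9] and on the square lattice [10]. We know of no exact solution, and of no count of the trimers at general coupling.

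Several ideas come from elsewhere. In the integrable continuum model, which has a single trimer [11], an added three-body contact force was treated in Refs. [12,13], and an arbitrarily weak attraction was found to produce a second trimer. Our use of generating functions follows the kernel method for walks in a quadrant [14]. Contour integrals of Bethe plane waves are familiar from the continuum Bose gas [15].

In Sec. II we show that the failure of the Bethe ansatz is exactly a three-atom contact term. Section III gives the stationary states; the main results are the wave function (19) and the eigenvalue equation (22). In Sec. IV we count the isolated trimers for all couplings and momenta. Section V treats two examples, one of which shows that a threshold reported in Ref. [6] is absent. Section VI concludes.

## II. THREE ATOMS ON THE LATTICE

### A. Model and continua

We use the conventions of Ref. [2], with $J>0$ and $U\ne0$:

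$$
\frac H\hbar=-\frac J2\sum_k\big(a^\dagger_{k+1}a_k+a^\dagger_{k-1}a_k\big)+\frac U2\sum_k a_k^\dagger a_k^\dagger a_ka_k .
$$

A three-atom state is a symmetric function $\psi(x)$ of $x=(x_1,x_2,x_3)\in\mathbb Z^3$. Put $u=|U|/J$ and

$$
(h\psi)(x)=\tfrac12\sum_{j}[\psi(x+e_j)+\psi(x-e_j)]+u\sum_{i<j}\delta_{x_i,x_j}\psi(x). \tag{1}
$$

For $U<0$ we have $H=-\hbar Jh$. For $U>0$ we have $H=\hbar Jh$ after multiplying $\psi$ by $(-1)^{x_1+x_2+x_3}$. An eigenvalue $\omega$ of $h$ thus means the energy $E={\rm sgn}(U)\hbar J\omega$.

We fix $K\in[-\pi,\pi]$ and require that a common shift of the atoms by one site multiply $\psi$ by $e^{iK}$. The physical momentum is $K$ for $U<0$ and $K+\pi$ for $U>0$. Inner products are sums over $x$ modulo common shifts. The unit vector with all atoms on one site is called $\delta$, so that $\langle\delta|\psi\rangle=\psi(0)$.

We take one result from the literature [7]. The essential spectrum of $h$ is the union of two bands. One is the spectrum at $u=0$, whose top is $\omega_3=3\cos(K/3)$. The other is the atom-dimer band, the range over real $p$ of

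$$
\cos p+\sqrt{u^2+4\cos^2\tfrac12(K-p)} . \tag{2}
$$

The top of this band is the threshold $\omega_t>\omega_3$.

We call $\omega$ *admissible* if $\omega>\omega_3$ and $\omega$ is outside the band (2). Admissible energies lie either beyond the threshold or in the gap between the two bands, if there is one. As the interaction in (1) is nonnegative, every isolated eigenvalue is admissible.

### B. Rapidities

Abbreviate

$$
c=\cos K,\qquad s=\sin K,\qquad b=\tfrac12(\omega+c).
$$

For $\omega>\omega_3$ we have $b>0$, because $\omega_3+c=4\cos^3(K/3)$.

Consider complex momenta with $\sum p_j=K$ and $\sum\cos p_j=\omega$. A trigonometric identity gives $\prod_j\cos\frac12(p_j-K)=b/2$. Define the rapidities

$$
\lambda_j=\lambda(p_j)=b\tan\tfrac12(p_j-K),\qquad z_j=e^{ip_j}=e^{iK}\frac{b+i\lambda_j}{b-i\lambda_j}.
$$

Then $|z_j|<1$ means ${\rm Im}\,\lambda_j>0$, and the two conservation laws are equivalent to

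$$
\prod_j(b\pm i\lambda_j)=2b^2e^{\mp iK}. \tag{3}
$$

Expanding (3) shows that the allowed triples are precisely the roots of

$$
\lambda^3-3\mu\lambda^2+(b^2-2bc)\lambda-b^2(3\mu+2s)=0, \tag{4}
$$

where the mean rapidity $\mu$ is a free complex parameter.

Suppose one atom has momentum $p$. By (3), the other two rapidities obey $(b\pm i\lambda')(b\pm i\lambda'')=b(e^{\mp iK}+e^{\mp ip})$. They are therefore $y\pm i\Delta/2$, with

$$
y=-\tfrac12(\sin p+s),\qquad \Delta(p)^2=(\omega-\cos p)^2-4\cos^2\tfrac12(K-p). \tag{5}
$$

We also need

$$
M(p)=2[\lambda(p)-y]=2b\tan\tfrac12(p-K)+\sin p+s. \tag{6}
$$

Equation (5) gives $3\mu=\lambda_j-\sin p_j-s$ for each $j$. From this, and from differentiating (4),

$$
\lambda_i-\lambda_j=\sin p_i-\sin p_j,\qquad \frac{dp}{d\mu}=\frac{24b}{M^2+\Delta^2}. \tag{7}
$$

Now let $\omega$ be admissible. For real $p$ we have $\Delta^2>0$, and we take $\Delta>0$. Then $\Delta>u$ for all real $p$ beyond the threshold, and $\Delta<u$ for all real $p$ in the gap. In particular $2b=\Delta(K+\pi)\ne u$.

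For real $\mu$, Eq. (4) has exactly one real root, and we label the roots

$$
(\lambda_1,\lambda_2,\lambda_3)=\big(y-\tfrac i2\Delta,\ \lambda(p),\ y+\tfrac i2\Delta\big). \tag{8}
$$

For nonreal $\mu$ no root is real, and as $\mu\to\infty$ the roots behave as $-ib$, $3\mu$, and $ib$. Hence for ${\rm Im}\,\mu\ge0$ exactly one root lies below the real axis. We call it $\lambda_1$, and it is analytic in $\mu$ there. Likewise $\lambda_3$, the only root above the real axis, is analytic for ${\rm Im}\,\mu\le0$.

Finally, the equation $\Delta(q)^2=u^2$ has four solutions modulo $2\pi$. Eliminating $q$ in favor of $y$ gives

$$
R(y)\equiv\big(y^2+\tfrac14u^2-b^2+bc\big)^2+b^2(2y+s)^2-b^2=0. \tag{9}
$$

Both equations describe the intersection of a circle and a parabola in the $(\cos q,\sin q)$ plane. Their roots therefore correspond with multiplicities, and real roots correspond to real roots. Define

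$$
\mathcal Q=\{q:\ \Delta(q)^2=u^2,\ \ {\rm Im}\,q>0,\ \ |{\rm Im}\sin q|<u\}, \tag{10}
$$

and let $\nu\le2$ count its elements with multiplicity. For admissible $\omega$, the quartic $R$ has $2\nu$ roots in the strip $|{\rm Im}\,y|<u/2$.

### C. Failure of the Bethe ansatz

For an ordered triple of rapidities, let $\phi(x)=z_1^{x_1}z_2^{x_2}z_3^{x_3}$ for $x_1\le x_2\le x_3$, extended symmetrically. It is normalizable if ${\rm Im}\,\lambda_1<0<{\rm Im}\,\lambda_3$. Put $a_{ij}=u-i(\lambda_i-\lambda_j)$. From (1) and (7),

$$
(h-\omega)\phi=\begin{cases}0,&x_1<x_2<x_3,\\ a_{12}\phi,&x_1=x_2<x_3,\\ a_{23}\phi,&x_1<x_2=x_3.\end{cases} \tag{11}
$$

At $x=0$ the left-hand side equals

$$
\tfrac32(z_3+z_1^{-1})+3u-\omega=\tfrac32(a_{12}+a_{23})+\tfrac12(\omega-3\cos p_2).
$$

For distinct $i,j,k$ we have $\cos p_i-\cos p_j=\lambda_k(\lambda_i-\lambda_j)/b$. Therefore

$$
\begin{aligned}
b(\omega-3\cos p_2)&=\lambda_3(\lambda_1-\lambda_2)-\lambda_1(\lambda_2-\lambda_3)\\
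&=(i\lambda_3-u)a_{12}-(i\lambda_1+u)a_{23}+2u^2 .
\end{aligned}
$$

The last term does not depend on the individual momenta, and this is what makes the problem solvable. We remove it by defining

$$
h_\omega=h-w|\delta\rangle\langle\delta|,\qquad w=\frac{u^2}{b}=\frac{2u^2}{\omega+\cos K}. \tag{12}
$$

Equation (11) holds for $h_\omega$ too, and at the origin

$$
[(h_\omega-\omega)\phi](0)=a_{12}\,\alpha(\lambda_3)+a_{23}\,\alpha(-\lambda_1),\qquad \alpha(\lambda)=\frac{3b-u+i\lambda}{2b}. \tag{13}
$$

Equations (11) and (13) are algebraic identities, valid whenever $b\neq0$.

## III. STATIONARY STATES

### A. Strings

A *string* is a triple $(\mu-iu,\mu,\mu+iu)$. It has $a_{12}=a_{23}=0$, so its plane wave solves $h_\omega\phi=\omega\phi$. The wave is normalizable if $|{\rm Im}\,\mu|<u$.

Comparison with (4) gives the conditions $F=0$ and $(\mu F+2L)/3=0$, where

$$
F(\mu)=3\mu^2+u^2-b^2+2bc,\qquad L(\mu)=(u^2-4b^2-bc)\mu-3b^2s. \tag{14}
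$$

Unless $L$ vanishes identically, there is at most one string, and its $\mu$ is real. An admissible $\omega$ with a normalizable string is called a *string energy*. For given $u$ and $K$ there are finitely many, since they satisfy $(b^2-2bc-u^2)(u^2-4b^2-bc)^2=27b^4s^2$.

We now prove the following for admissible $\omega$.

*The operator $h_\omega-\omega$ is invertible unless $\omega$ is a string energy. At a string energy with $L\not\equiv0$, its kernel is spanned by the string. If $L\equiv0$, the kernel vectors with $\psi(0)=0$ span at most one dimension.*

The operators $h$ and $h_\omega$ have the same essential spectrum, so only the kernel is at issue. Given $\psi$ in the kernel, define

$$
X(\lambda)=\psi^*(0)\alpha(\lambda)+3\sum_{n\ge1}\psi^*(0,0,n)z^n,
$$

$$
Y(\lambda)=\psi^*(0)\alpha(-\lambda)+3\sum_{n\ge1}\psi^*(-n,0,0)z^{-n}.
$$

These are analytic for ${\rm Im}\,\lambda>0$ and ${\rm Im}\,\lambda<0$, respectively. For any normalizable $\phi$, the relation $\langle\psi|h_\omega-\omega|\phi\rangle=0$ reads $a_{12}X(\lambda_3)+a_{23}Y(\lambda_1)=0$. Hence

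$$
\rho\equiv\frac{X(\lambda_3)}{a_{13}a_{23}}=-\frac{Y(\lambda_1)}{a_{12}a_{13}} \tag{15}
$$

for every labeling with ${\rm Im}\,\lambda_1<0<{\rm Im}\,\lambda_3$.

The denominator $N_-=a_{13}a_{23}$ is symmetric in $\lambda_1$ and $\lambda_2$, so it is analytic for ${\rm Im}\,\mu\le0$. Similarly $N_+=a_{12}a_{13}$ is analytic for ${\rm Im}\,\mu\ge0$. Thus $\rho$ is meromorphic in the whole $\mu$ plane. At infinity,

$$
N_\mp\simeq\pm3i\mu(2b-u),\qquad z_3,\ z_1^{-1}=O(\mu^{-1}),\qquad \alpha(ib)=\frac{2b-u}{2b}. \tag{16}
$$

It follows that $\rho$ is rational, with

$$
\rho=\frac{\psi^*(0)}{6ib\mu}+O(\mu^{-2}). \tag{17}
$$

If $\rho=0$, then $\psi$ vanishes wherever two atoms meet. It then solves the free equation at $\omega>\omega_3$ and is zero. So $\rho$ determines $\psi$.

Let $\mu_0$ be a pole of $\rho$ of order $m$. If $\mu_0$ is real, then $a_{13}=u-\Delta\ne0$, and (15) forces $a_{12}=a_{23}=0$.

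If ${\rm Im}\,\mu_0>0$, the second form in (15) lets us label the two upper roots so that $a_{12}=0$. The first form then requires $a_{23}=0$ or $a_{13}=0$. The latter would mean $\lambda_2=\lambda_3$. At such a double root $a_{13}$ vanishes only as $(\mu-\mu_0)^{1/2}$ while $a_{23}\to u$, which cannot produce a pole. The case ${\rm Im}\,\mu_0<0$ is the mirror image.

Every pole is therefore a normalizable string. There the roots are distinct and analytic in $\mu$, and $a_{13}=-u$. Both $a_{12}$ and $a_{23}$ must then vanish to order at least $m$. The roots equal $(\mu-iu,\mu,\mu+iu)$ up to $O((\mu-\mu_0)^m)$, so $F$ and $L$ vanish to that order as well.

Thus the denominator of $\rho$ divides both $F$ and $L$. Together with (17), this proves all three assertions.

### B. Green's function

Let $\omega$ be admissible and not a string energy. We claim that $\Psi=(\omega-h_\omega)^{-1}\delta$ is given by

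$$
\Psi(x)=-\frac{3b}{\pi}\int_\Gamma\frac{\phi(x)\,d\mu}{a_{12}a_{13}a_{23}} . \tag{18}
$$

The contour $\Gamma$ has three parts:

1. The real axis, with the labeling (8).
2. Small clockwise circles around the zeros of $N_+$ above the axis, labeled so that $a_{12}=0$ at the center.
3. Their mirror images: counterclockwise circles around the zeros of $N_-$ below the axis, with $a_{23}=0$ at the center.

At an upper center the rapidities are $(y-\frac i2u,\ y+\frac i2u,\ \lambda(q))$, and the half-plane conditions on them say precisely that $q\in\mathcal Q$. We assume that each $q\in\mathcal Q$ is simple and has distinct rapidities. Appendix A removes this restriction.

On $\Gamma$ the plane waves decay uniformly, and their weight is $O(\mu^{-2})$. Hence (18) is normalizable.

Apply $h_\omega-\omega$ to (18). By (11) the result vanishes when the atoms are on different sites. At $x=(0,0,n)$ with $n\ge1$, it is proportional to $\int_\Gamma z_3^n\,d\mu/N_-$. The upper circles contribute nothing, because $a_{13}a_{23}\ne0$ at their centers. Closing the real axis in the lower half-plane gives residues that the lower circles cancel. The result is zero, and the same holds at $x=(-n,0,0)$.

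At the origin, (13) gives

$$
-\frac{3b}\pi\int_\Gamma\Big[\frac{\alpha(\lambda_3)}{N_-}+\frac{\alpha(-\lambda_1)}{N_+}\Big]d\mu .
$$

Cut off the real axis symmetrically, and close the first term below and the second above. The residues cancel as before. By (16) the two terms behave as $\pm1/(6ib\mu)$, so each integrates to $\pi/6b$. The total is $-1$, which proves (18).

It remains to evaluate the pieces. On the real axis,

$$
a_{12}a_{13}a_{23}=\tfrac14(u-\Delta)[(\Delta-2u)^2+M^2].
$$

At an upper center, (7) gives

$$
a_{13}=\tfrac i2(M-iu),\qquad a_{23}=\tfrac i2(M-3iu),\qquad \frac{da_{12}}{d\mu}=-\frac{24b\,\Delta'}{M^2+u^2},
$$

where $\Delta'(q)=(\Delta^2)'(q)/2u$. We obtain

$$
\Psi(x)=\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\frac{(\Delta^2+M^2)\,\phi_p(x)}{(\Delta-u)[(\Delta-2u)^2+M^2]}+\sum_{q\in\mathcal Q}\big[\chi_q(x)+\chi_q(-x)^*\big]. \tag{19}
$$

Here $\phi_p$ is the plane wave with rapidities (8). The function $\chi_q$ is the plane wave with rapidities $(y-\frac i2u,\ y+\frac i2u,\ \lambda(q))$, multiplied by $i\eta(q)/\Delta'(q)$, where

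$$
\eta=\frac{M+iu}{M-3iu}. \tag{20}
$$

In particular, $g(\omega)\equiv\Psi(0)$ is a complete elliptic integral plus algebraic terms:

$$
g=\int_{-\pi}^{\pi}\frac{dp}{2\pi}\Big[\frac1{\Delta-u}+\frac{4u}{(\Delta-2u)^2+M^2}\Big]+2\,{\rm Re}\sum_{q\in\mathcal Q}\frac{i\eta(q)}{\Delta'(q)} . \tag{21}
$$

### C. Bound states

The Schrödinger equation $h\psi=\omega\psi$ may be written $(\omega-h_\omega)\psi=w\psi(0)\delta$. Away from string energies it has a solution if and only if $wg=1$, that is,

$$
\boxed{\,2u^2g(\omega)=\omega+\cos K\,} \tag{22}
$$

and the solution is then $\Psi$.

At a string energy, the inner product of the Schrödinger equation with the string gives $\psi(0)=0$. By Sec. III A this requires $L\equiv0$. That means $s=0$ and $u^2=4b^2+bc$, or

$$
\omega_*=\sqrt{u^2+\tfrac1{16}}-\tfrac54\cos K,\qquad K=0,\pi. \tag{23}
$$

Conversely, at $\omega_*$ there are two strings $\pm\mu$, with $\mu^2=-b(b+c)$. They are normalizable, since $b(b+c)<u^2$. The difference of their plane waves vanishes at the origin, so it is an eigenvector of $h$ itself. At the one point where $\mu=0$, namely $K=\pi$ and $u=\sqrt3$, we divide the difference by $\mu$ and take the limit.

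*The isolated eigenvalues of $h$ are thus the admissible roots of (22), together with $\omega_*$ when it is admissible. All of them are simple.*

### D. Continuum states

For distinct rapidities, form the usual Bethe sum over permutations,

$$
\Phi=\sum_\sigma\ \prod_{i<j}\frac{a_{\sigma(j)\sigma(i)}}{\lambda_{\sigma(i)}-\lambda_{\sigma(j)}}\ \phi_\sigma .
$$

In (11) and (13), the terms containing $a_{12}$ cancel in pairs under exchange of the first two rapidities. The terms containing $a_{23}$ cancel similarly. Hence

$$
(h-\omega)\Phi=w\,\Phi(0)\,\delta. \tag{24}
$$

This is the exact form of the failure discovered in Ref. [4].

Real momenta describe three free atoms, and a pair $y\pm iu/2$ with a real third momentum describes an atom and a dimer. In either case

$$
\Phi+w\Phi(0)(\omega+i0-h)^{-1}\delta
$$

solves the true Schrödinger equation whenever the boundary value exists, which it does at every site for almost every $\omega$. The resolvent here is the analytic continuation of $(\omega-h)^{-1}\delta=\Psi/(1-wg)$.

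## IV. NUMBER OF BOUND STATES

Define $K_c(u)\in(\pi/2,\pi)$ for $0<u<4/3$ by

$$
u^2=\frac{t}{(1-3t)(1-t)^2},\qquad \cos K_c=-\frac{2-5t}{2(1-t)\sqrt{1-3t}},\qquad 0<t<\tfrac14 . \tag{25}
$$

Here $u$ increases with $t$, and

$$
\sin^2K_c=\frac{3t^2(1-4t)}{4(1-t)^2(1-3t)}
$$

vanishes at both ends. The curve therefore encloses a lobe at the zone boundary. Its largest half-width, at $t=1/5$, is about $0.15$. We prove the following.

*Beyond the threshold there are exactly three trimers if $u<4/3$ and $|K|>K_c(u)$, and exactly two otherwise. The gap holds at most one more. The total number of isolated trimers is always two or three.*

### A. Beyond the threshold

Let $\omega>\omega_t$ be neither a string energy nor a root of (22). Write $N(\omega)$ and $n(\omega)$ for the numbers of eigenvalues of $h$ and $h_\omega$ above $\omega$. As $\tau$ grows from $0$ to $w$, the eigenvalues of $h_\omega+\tau|\delta\rangle\langle\delta|$ move upward, and one of them crosses $\omega$ exactly when $\tau g=1$. With $\theta$ the step function,

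$$
N=n+\theta(wg-1). \tag{26}
$$

Next we show that $n=\nu$. Both vanish for large $\omega$. Away from string energies, $n$ is locally constant in $(K,\omega)$ by Sec. III A. So is $\nu$: a root of $R$ on the edge of the strip gives a real rapidity, hence a real $\mu$, and hence a string. Appendix B shows that for $s\ne0$ the two numbers jump equally at each string energy. The case $s=0$ follows by continuity in $K$.

At $\omega=\omega_t$ we have $\Delta\ge u$ for real $p$, with equality on a finite nonempty set $Z$. The real roots of $R$ thus have even multiplicity. Since $R$ has no cubic term,

$$
R=(y-y_0)^2[(y+y_0)^2+d^2],\qquad d^2=2y_0^2+\tfrac12u^2+2b^2+2bc, \tag{27}
$$

with $y_0$ real and $d\ge0$. As the largest imaginary part of a root, $d$ is continuous in $(u,K)$. Just beyond the threshold, $\nu=2$ if $d<u/2$, and $\nu=1$ if $d>u/2$.

Suppose $d\ne u/2$. We claim that $g\to+\infty$ as $\omega\downarrow\omega_t$.

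The second term of the integrand in (21) stays bounded, as there is no string with real $\mu$. A member of $\mathcal Q$ that does not approach $Z$ occurs only if $0<d<u/2$, and it is then simple. Its contribution is bounded too, because $M=3iu$ would mean a string, and so two roots of $R$ differing by $iu$.

The other members of $\mathcal Q$ give the residues of $\eta/(\Delta-u)$ in small upper half-disks centered on $Z$. Up to bounded terms from the arcs, we may replace these residues by integrals along the diameters. Therefore

$$
g=\int_{\text{near }Z}\frac{dp}{2\pi}\,\frac{1+2\,{\rm Re}\,\eta}{\Delta-u}+O(1),\qquad 1+2\,{\rm Re}\,\eta=\frac{3(M^2+u^2)}{M^2+9u^2}\ge\frac13 . \tag{28}
$$

The integral diverges, as claimed. By (26), the number of trimers beyond the threshold is three if $d<u/2$ and two if $d>u/2$.

If $d=u/2$, there are at least two. Indeed, just beyond the threshold either $\nu=2$, and then $N\ge n=2$, or $\nu=1$. In the latter case the only member of $\mathcal Q$ approaches $Z$. The possibly unbounded second term in (21) is positive, so again $g\to+\infty$.

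It remains to locate the set $d=u/2$. There the roots $-y_0\pm iu/2$ belong to a string with $\mu=-y_0$. Combining (27) with $F=0$ gives

$$
\mu^2=3b^2-\tfrac34u^2,\qquad 2bc=\tfrac54u^2-8b^2 .
$$

The product of the two equations (3) becomes

$$
(4b^2-\tfrac34u^2)(4b^2-\tfrac14u^2)^2=4b^4 .
$$

With $t=u^2/16b^2$, the condition $\mu^2\ge0$ means $t\le1/4$, and these relations reduce to (25), including its endpoint $u=4/3$, $K=\pi$.

Consequently $d-u/2$ has one sign inside the lobe and one sign outside. For $K=\pi$ and $u<1$, the function (2) has two maxima, at $\cos p=(1+u^2)/2$, so $d=0$. For $K=0$ we have $y_0=0$, and (27) gives $d>u/2$. The count is therefore three inside and two outside.

On the curve itself the count cannot exceed two, since three isolated eigenvalues would persist at nearby exterior points. It is therefore exactly two there.

### B. Between the continua

Let $s\ne0$. A string then has real $\mu$, and by (8) it requires $\Delta(p)=2u$ for a real $p$. This is impossible in the gap, where $\Delta<u$. So $g$ is finite there.

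Put $G=\langle\delta|(\omega-h)^{-1}|\delta\rangle=g/(1-wg)$. Then $1+wG=1/(1-wg)$ has no zero in the gap. Every eigenvalue in the gap has $\psi(0)\ne0$ and is a pole of $G$ with positive residue. Between two such poles $G$ would run from $+\infty$ to $-\infty$, and $1+wG$ would vanish. Hence there is at most one eigenvalue. The bound extends to $s=0$, since two eigenvalues would persist at nearby $K$.

For $u\le3/2$ there is no gap, because the value of (2) at $p=\pi$ is at most $\sqrt{u^2+4}-1\le3/2\le\omega_3$. The lobe lies in this range, so the total never exceeds three.

## V. EXAMPLES

### A. The excited trimer at weak coupling

Take $K=0$, for which $\omega_t=1+\sqrt{4+u^2}$. Put $\omega=\omega_t+\epsilon$ with $\epsilon=\xi u^6$, and let $u\to0$ at fixed $\xi>0$. We have

$$
\Delta^2-u^2=(\omega-1)^2-4-u^2+(1-\cos p)(2\omega+1-\cos p),
$$

which is asymptotic to $4\epsilon+3p^2$ for small $p$. The set $\mathcal Q$ consists of one point $q=i\kappa$, with $\kappa^2\simeq4\epsilon/3$. There $M=O(u^3)$, so

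$$
\eta\to-\tfrac13,\qquad \frac{i}{\Delta'}\simeq\frac{u}{\sqrt{12\epsilon}} .
$$

In (21), write $1/(\Delta-u)=2u/(\Delta^2-u^2)+1/(\Delta+u)$. The first piece integrates to $[1+o(1)]\,u/\sqrt{12\epsilon}$.

The rest of the integrand is $O(1/u)$. To see this, note that $|M|\ge2|p|$, and that $2u-\Delta>u/2$ for $|p|<u/4$.

Since $w\simeq u^2/2$, we find $wg\to(432\xi)^{-1/2}$. Equation (22) therefore has a root with $\xi\to1/432$, whose binding energy is

$$
E_B=\frac{\hbar U^6}{432\,J^5}\,[1+o(1)]. \tag{29}
$$

This is the excited trimer. The other one lies above the string energy $1+2\sqrt{1+u^2}$, because $h\ge h_\omega$.

Reference [6] reports that the excited trimer dissolves at $u\approx2$ in our units. In view of this disagreement we add a check that does not use the Green's function. At $K=0$ and $\omega=\omega_t$, the atom-dimer Bethe state is

$$
\Phi=r^{x_2-x_1}+r^{x_3-x_2}-3r^{x_3-x_1},\qquad r=\sqrt{1+u^2/4}-u/2,
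$$

for $x_1\le x_2\le x_3$. Split it into positive and negative parts, $\Phi=\Phi_+-\Phi_-$. The part $\Phi_-$ has finite support, and $\Phi_-(0)=1$. By (24), the quadratic form of $h-\omega_t$ on $\Phi_+$ and $\Phi_-$ has the matrix

$$
\begin{pmatrix}B&B\\B&B+w\end{pmatrix},\qquad B=\langle\Phi_+|h|\Phi_-\rangle .
$$

Whenever $\Phi$ has no zeros, which excludes only countably many $u$, we have $B>0$ and the matrix is positive definite. Cutting off $\Phi_+$ linearly over a length $\ell$ changes the form by $O(1/\ell)$. The variational principle then gives two trimers beyond the threshold, as found above.

### B. A trimer inside the continuum

At $K=0$, the state (23) has the energy

$$
E={\rm sgn}(U)\,\hbar\Big(\sqrt{U^2+J^2/16}-\tfrac54J\Big). \tag{30}
$$

For $u>3\sqrt2$ it lies in the gap $(3,\,u-1)$, and it is the only trimer there. Reference [6] uses the hopping amplitude $J/2$. In its units our value is $6\sqrt2\approx8.49$, in agreement with its numerical threshold of $8.5$. The binding energy $(u-1-\omega_*)\hbar J$ tends to $\hbar J/4$ at strong coupling, also as found there.

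The state does not disappear at $u=3\sqrt2$. The construction in Sec. III C did not use admissibility, so it gives a normalizable eigenvector for every $u>0$. For $u<3\sqrt2$, its eigenvalue lies inside the three-atom band $[-3/2,\,3]$. It is thus a bound state in the continuum of a translation-invariant chain. A related Bethe state is known for two atoms in the presence of an impurity [16].

## VI. CONCLUDING REMARKS

At fixed energy and momentum, three bosons on the Bose-Hubbard chain differ from a Bethe-solvable problem by one contact term. This gives the trimer the same kind of description that Ref. [2] gives the dimer: explicit wave functions, a scalar eigenvalue equation, and a count of the bound states. A physical three-atom on-site energy $\hbar W$ can be included by replacing $w$ with $w+{\rm sgn}(U)W/J$ in the equation $wg=1$.

We have treated only the infinite lattice, and we have not classified all embedded eigenvalues. For general $K$, the presence of the trimer in the gap is decided by Eq. (22); we have not reduced its threshold to an algebraic formula. Whether a similar identity helps with four atoms remains open.

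## APPENDIX A: EXCEPTIONAL ENERGIES

For large $b$, two roots of $R$ satisfy $(b+iy)^2\simeq be^{-iK}$, and the other two are their complex conjugates. All four are simple and lie outside the strip. For a root $y\simeq\pm ib$, the coefficient of $\lambda$ in (4) shows that the third rapidity is close to $\mp ib$. The three rapidities are then distinct.

At fixed $u$ and $K$, a multiple root or a coincidence of rapidities is an algebraic condition on $b$. As these conditions fail for large $b$, they hold at only finitely many energies. The vector $(\omega-h_\omega)^{-1}\delta$ is continuous away from string energies, so (19) and (21) extend to the exceptional points. At a multiple root, the sum over $\mathcal Q$ is read as a limit.

## APPENDIX B: PASSING A STRING ENERGY

Let $s\neq0$, and let $\omega_s>\omega_t$ be a string energy. Its $\mu_0$ is real, and it is nonzero because $L(\mu_0)=0$.

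Near the real axis, $a_{23}(\mu)=a_{12}(\mu^*)^*$. A double zero of $a_{12}$ at $\mu_0$ would thus be a double zero of $a_{23}$ too. As in Sec. III A this would give $F'(\mu_0)=6\mu_0=0$, which is false. So for $\omega$ near $\omega_s$, the function $a_{12}$ has one simple zero $\mu_1(\omega)$ near $\mu_0$. It is nonreal for $\omega\ne\omega_s$, and

$$
\nu=\text{const}+\theta({\rm Im}\,\mu_1).
$$

Near $\mu_0$, the integrand of (18) at $x=0$, including the prefactor, has the form $f(\mu)/[(\mu-\mu_1)(\mu-\mu_1^*)]$. Here $f$ is analytic, and $f(\mu_0)>0$ because $a_{13}=-u$ at the string.

To leading order the real axis contributes $\pi f/|{\rm Im}\,\mu_1|$. If ${\rm Im}\,\mu_1>0$, two circles add $-2\pi f/{\rm Im}\,\mu_1$. All other contributions are bounded. In both cases $g\simeq-\pi f/{\rm Im}\,\mu_1$, so

$$
\nu=\text{const}+\theta(-g).
$$

On the other hand, by Sec. III A the operator $h_\omega$ has one simple eigenvalue $\omega'(\omega)$ near $\omega_s$. Its normalized eigenvector $v$ has $v(0)\neq0$, and

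$$
g=\frac{|v(0)|^2}{\omega-\omega'}+O(1).
$$

Hence $n=\text{const}+\theta(\omega'-\omega)=\text{const}+\theta(-g)$. The difference $n-\nu$ is therefore the same on both sides of $\omega_s$.
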